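\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\begin{document}

\title[Multiple Laguerre polynomials and total positivity]{Multiple Laguerre polynomials, planar networks, and Hankel-total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

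\begin{abstract}
Sokal conjectured that the multiple Laguerre polynomials of the first kind are coefficientwise Hankel-totally positive along every ray of multi-indices. The known case is that of a single weight. We prove the conjecture along the main diagonal for any number of weights. More generally, we prove coefficientwise total positivity when the rows follow an arbitrary increasing chain of multi-indices and the columns follow the diagonal. The proof pulls a binomial matrix through a planar network, replaces the resulting rational weights by polynomial ones, and applies the Lindstr\"om--Gessel--Viennot lemma. Along the remaining rays we prove the conjecture for minors of size two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

Write $(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$. The monic unsigned Laguerre polynomials with parameter $\alpha=\beta-1$ have the two classical expansions
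\begin{equation}
\sum_{k=0}^n\binom nk(\beta+k)_{n-k}\,x^k\;=\;e^{-x}\sum_{m\geq0}(m+\beta)_n\,\frac{x^m}{m!}.
\end{equation}
The second extends to several parameters. For $r\ge1$ and $\bn=(n_1,\dots,n_r)\in\N^r$, put
\begin{equation}\label{eq.def}
\Theta_\bn(m)\coloneqq\prod_{i=1}^r(m+\beta_i)_{n_i},\qquad
\cL_\bn(x)\coloneqq e^{-x}\sum_{m\geq0}\Theta_\bn(m)\,\frac{x^m}{m!}.
\end{equation}
The $\cL_\bn$ are the monic unsigned \emph{multiple Laguerre polynomials of the first kind}. Up to sign, $\cL_\bn(-y)$ is the type~II multiple orthogonal polynomial for the $r$ weights $y^{\beta_i-1}e^{-y}$ on $(0,\infty)$; see~\cite{ABV,SokalML}. For example, when $r=2$,
\begin{equation}
\cL_{(1,0)}=x+\beta_1,\qquad \cL_{(1,1)}=x^2+(\beta_1+\beta_2+1)x+\beta_1\beta_2,
\end{equation}
and at $\beta_1=\beta_2=1$ the coefficients $[x^k]\cL_{(n,n)}$ begin
\begin{equation}
\begin{array}{c|rrrrrrr}
n\backslash k&0&1&2&3&4&5&6\\\hline
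0&1\\
1&1&3&1\\
2&4&32&38&12&1\\
3&36&540&1242&882&243&27&1
\end{array}
\end{equation}

We work in $R\coloneqq\Z[x,\beta_1,\dots,\beta_r]$ and write $f\succeq0$ when $f$ has no negative coefficient. A matrix over $R$ is \emph{coefficientwise totally positive} (TP) if each of its minors is $\succeq0$, and is TP$_2$ if this holds for the minors of size at most two. A sequence $(a_n)_{n\ge0}$ is \emph{coefficientwise Hankel-totally positive} if $(a_{i+j})_{i,j\geq0}$ is TP.

Sokal~\cite{SokalML} showed that $(\cL_\bn(x))_{\bn\in\N^r}$ is a multidimensional Stieltjes moment sequence for real $x,\beta_1,\dots,\beta_r\geq0$. Hence the Hankel minors along any ray are pointwise nonnegative. He proposed the following strengthening.

\begin{conjecture}[Sokal~\cite{SokalML}]\label{conj.sokal}
For every $r\geq1$ and $\bk\in\N^r$, the sequence $(\cL_{n\bk})_{n\geq0}$ is coefficientwise Hankel-totally positive in $x,\beta_1,\dots,\beta_r$.
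\end{conjecture}

For $r=1$ this is a conjecture of Corteel and Sokal. It was proved by Zhu~\cite{Zhu21,Zhu22} and by Deb, Dyachenko, P\'etr\'eolle and Sokal~\cite{DDPS}, using exponential Riordan arrays and production matrices. The specialisation $x=0$ follows from the branched continued fractions of P\'etr\'eolle, Sokal and Zhu~\cite{PSZ}. To our knowledge no ray involving two or more weights has been treated, not even $\bk=(1,1)$.

Let $\one=(1,\dots,1)$. Our first result settles the main diagonal, and every line parallel to it, for all $r$.

\begin{theorem}\label{thm.diag}
For all $r\geq1$ and $\bu\in\N^r$, the sequence $(\cL_{\bu+n\one})_{n\geq0}$ is coefficientwise Hankel-totally positive in $x,\beta_1,\dots,\beta_r$. In particular, Conjecture~\ref{conj.sokal} holds whenever the nonzero entries of $\bk$ are equal.
\end{theorem}

In fact only the columns need to follow the diagonal. A \emph{chain} is a sequence $\bu_0\le\bu_1\le\cdots$ in $\N^r$, where the order is componentwise.

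\begin{theorem}\label{thm.main}
For every chain $(\bu_i)_{i\geq0}$, the matrix $(\cL_{\bu_i+j\one})_{i,j\geq0}$ is coefficientwise totally positive.
\end{theorem}

When rows and columns both follow arbitrary chains we have the following.

\begin{theorem}\label{thm.two}
For any chains $(\bu_i)_{i\ge0}$ and $(\bv_j)_{j\ge0}$, the matrix $(\cL_{\bu_i+\bv_j})_{i,j\geq0}$ is TP$_2$. In particular, Conjecture~\ref{conj.sokal} holds for minors of size at most two, for every $r$ and $\bk$.
\end{theorem}

For arbitrary chains the order two cannot be raised (Section~\ref{subsec.limit}). We do not prove all of Conjecture~\ref{conj.sokal}: minors of size at least three along rays such as $\bk=(2,1)$ remain open.

Our argument resembles the one that Gilmore~\cite{Gilmore} used for the $q$-forests and $q$-trees matrices. A local identity moves one factor through a product of transfer matrices, and a network with rational weights is traded for a network of a different shape with polynomial weights. Several tools come from elsewhere. Conjugating a production matrix by the binomial matrix, and splitting a Hankel matrix into two output matrices, are techniques from~\cite{PS,PSZ}. Lemma~\ref{lem.LUD} is a case of Sokal's tridiagonal comparison theorem (see~\cite{DDPS}), and for $r=1$ our production matrix is the quadridiagonal matrix of~\cite{DDPS}. The new step is to give each linear factor of $\Theta_\bn$ its own layer of the network. The conjugation can then be done one layer at a time, whatever the value of $r$.

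Section~\ref{sec.prelim} collects the facts about networks that we need. Section~\ref{sec.ident} expresses the coefficients of $\cL_\bn$ through bidiagonal matrices. Section~\ref{sec.point} pulls the binomial matrix through them and obtains a network with rational weights. Section~\ref{sec.coeff} passes to polynomial weights and proves the three theorems, and Section~\ref{sec.further} contains a generalisation and open problems.

\section{Preliminaries}\label{sec.prelim}

Infinite matrices are indexed by $\N=\{0,1,2,\dots\}$, and $e_0$ is the row vector $(1,0,0,\dots)$. In every product below the left factor has finitely many nonzero entries in each row, so the product is defined. By the Cauchy--Binet formula, such a product of TP matrices is TP.

\subsection{Total positivity and the Lindstr\"om--Gessel--Viennot lemma}

A \emph{planar network} is a locally finite acyclic digraph drawn without crossings in a vertical strip. Its sources $s_0,s_1,\dots$ lie in increasing order on the left edge, and its sinks $t_0,t_1,\dots$ lie in increasing order on the right edge. A path is weighted by the product of its edge weights. The $(i,j)$-entry of the \emph{path matrix} is the total weight of the paths from $s_i$ to $t_j$.

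The Lindstr\"om--Gessel--Viennot (LGV) lemma~\cite{Lind,GV} says that a minor of the path matrix is the total weight of the families of vertex-disjoint paths joining the chosen sources to the chosen sinks. So the path matrix is TP if all edge weights are $\succeq0$. This method of proving total positivity was developed by Brenti~\cite{Brenti}. In particular, a bidiagonal matrix with entries $\succeq0$ is TP.

\subsection{A network with bypass edges}

\begin{lemma}\label{lem.LUD}
Let $L$ be lower-bidiagonal, $U$ upper-bidiagonal and $D$ diagonal, all with entries $\succeq0$. Then $LU+D$ is the path matrix of a planar network with weights $\succeq0$, and hence is TP.
\end{lemma}

\begin{proof}
For $l\geq0$ place vertices $s_l=(0,2l)$, $w_l=(1,2l+1)$ and $t_l=(2,2l)$. Draw the following straight edges, omitting $s_0\to w_{-1}$:
\[
\begin{array}{c|ccccc}
\text{edge}&s_l\to w_l&s_l\to w_{l-1}&w_l\to t_l&w_l\to t_{l+1}&s_l\to t_l\\\hline
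\text{weight}&L_{l,l}&L_{l,l-1}&U_{l,l}&U_{l,l+1}&D_{l,l}
\end{array}
\]
The horizontal edges $s_l\to t_l$ cut the strip into squares. The four edges at $w_l$ join the centre of one square to its corners, so no two edges cross. The paths through the vertices $w_l$ contribute $LU$, and the horizontal edges contribute $D$.
\end{proof}

\subsection{Matrix factorisations}

The next lemma is the production-like factorisation of~\cite{Gilmore}, for general transfer matrices.

\begin{lemma}\label{lem.prod}
Let $G_1,G_2,\dots$ be banded TP matrices.
\begin{enumerate}
\item[(i)] The matrix with rows $e_0,\ e_0G_1,\ e_0G_2G_1,\ e_0G_3G_2G_1,\dots$ is TP.
\item[(ii)] The matrix with columns $e_0^\T,\ G_1e_0^\T,\ G_1G_2e_0^\T,\ G_1G_2G_3e_0^\T,\dots$ is TP.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_n$ consist of the first $n$ rows in (i), and let $A_n'$ be the same matrix built from $G_2,G_3,\dots$. Let $\widetilde G_1$ be $G_1$ with the row $e_0$ placed on top. A minor of $\widetilde G_1$ is $0$, $1$ or a minor of $G_1$, so $\widetilde G_1$ is TP. Since
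\[
A_{n+1}=\left[\begin{array}{c|c}1&0\\\hline0&A'_n\end{array}\right]\widetilde G_1,
\]
part (i) follows by induction on $n$. Part (ii) is part (i) applied to the matrices $G_i^\T$.
\end{proof}

\section{The coefficients of $\cL_\bn$, and some identities}\label{sec.ident}

Write $m^{\underline l}=m(m-1)\cdots(m-l+1)$. For $F\in R[m]$ define the row vector $c(F)=(c_0,c_1,\dots)$ and the element $\E[F]\in R$ by
\begin{equation}
F(m)=\sum_lc_l\,m^{\underline l},\qquad \E[F]\coloneqq\sum_lc_l\,x^l.
\end{equation}
Because $\sum_mm^{\underline l}x^m/m!=x^le^x$, the definition~\eqref{eq.def} reads
\begin{equation}\label{eq.LE}
\cL_\bn=\E[\Theta_\bn].
\end{equation}
Thus $c(\Theta_\bn)$ lists the coefficients of $\cL_\bn$.

For $\gamma\in R$ let $U(\gamma)$ be the upper-bidiagonal matrix, and $\Lambda$ the lower-bidiagonal matrix, with entries
\begin{equation}
U(\gamma)_{l,l}=l+\gamma,\quad U(\gamma)_{l,l+1}=1,\qquad \Lambda_{l,l}=1,\quad\Lambda_{l,l-1}=l.
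\end{equation}

\begin{lemma}\label{lem.ops}
For $F\in R[m]$ we have
\[
c\big((m+\gamma)F(m)\big)=c(F)\,U(\gamma),\qquad c\big(F(m+1)\big)=c(F)\,\Lambda.
\]
\end{lemma}

\begin{proof}
By linearity it suffices to take $F=m^{\underline l}$. Then $(m+\gamma)m^{\underline l}=(l+\gamma)m^{\underline l}+m^{\underline{l+1}}$ and $(m+1)^{\underline l}=m^{\underline l}+l\,m^{\underline{l-1}}$.
\end{proof}

A diagonal step acts on all the polynomials $\Theta_\bn$ through one and the same matrix.

\begin{lemma}\label{lem.step}
Let $\Pi\coloneqq\Lambda\,U(\beta_1)\cdots U(\beta_r)$. For all $\bu\in\N^r$ and $j\geq0$,
\[
c(\Theta_{\bu+j\one})=c(\Theta_\bu)\,\Pi^j.
\]
\end{lemma}

\begin{proof}
The identity $(m+\beta)_{n+1}=(m+\beta)\,(m+1+\beta)_n$, applied to each of the $r$ factors, gives
\[
\Theta_{\bn+\one}(m)=(m+\beta_1)\cdots(m+\beta_r)\,\Theta_\bn(m+1).
\]
Hence $c(\Theta_{\bn+\one})=c(\Theta_\bn)\,\Pi$ by Lemma~\ref{lem.ops}, and we iterate.
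\end{proof}

\section{Pointwise total positivity}\label{sec.point}

Let $B_x=\big(\binom nlx^{n-l}\big)_{n,l\geq0}$ be the weighted binomial matrix. Then
\begin{equation}\label{eq.EB}
e_0B_x=e_0,\qquad\E[F]=c(F)\,B_x\,e_0^\T.
\end{equation}
Let $V$ be the upper-bidiagonal matrix with $V_{l,l}=x$ and $V_{l,l+1}=1$, and put
\begin{equation}\label{eq.J}
J(\gamma)\coloneqq\Lambda V+\gamma I.
\end{equation}
This matrix is tridiagonal, with
\begin{equation}\label{eq.Jentries}
J(\gamma)_{l,l-1}=lx,\qquad J(\gamma)_{l,l}=x+l+\gamma,\qquad J(\gamma)_{l,l+1}=1.
\end{equation}
The following local identities let us pull $B_x$ from right to left through the network.

\begin{lemma}\label{lem.switch}
We have $\Lambda B_x=B_x\Lambda$ and $U(\gamma)B_x=B_xJ(\gamma)$.
\end{lemma}

\begin{proof}
Identify a finitely supported row vector with its generating polynomial $f$. Right multiplication by a matrix then acts as follows:
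\begin{align*}
B_x&:\ f(t)\mapsto f(x+t),&\Lambda&:\ f\mapsto f+f',\\
V&:\ f\mapsto(x+t)f,&U(\gamma)&:\ f\mapsto t(f+f')+\gamma f.
\end{align*}
Both sides of the first identity send $f$ to $f(x+t)+f'(x+t)$. Both sides of the second send $f$ to
\[
(x+t)\big(f(x+t)+f'(x+t)\big)+\gamma f(x+t).\qedhere
\]
\end{proof}

Call $F\in R[m]$ \emph{split} if it is a product, possibly empty, of factors $m+\gamma$ with $\gamma\succeq0$. For split $F$ let $J[F]$ be the product of the corresponding matrices $J(\gamma)$. These matrices commute, and $J[F]=F(J(0))$. Lemmas~\ref{lem.ops} and~\ref{lem.switch}, together with~\eqref{eq.EB}, give
\begin{equation}\label{eq.split}
c(F)\,B_x=e_0\,J[F],\qquad\E[F]=e_0\,J[F]\,e_0^\T.
\end{equation}

\begin{proposition}\label{prop.fact}
Let $P\coloneqq\Lambda\,J(\beta_1)\cdots J(\beta_r)$. For all $\bu\in\N^r$ and $j\geq0$,
\[
\cL_{\bu+j\one}=e_0\,J[\Theta_\bu]\,P^j\,e_0^\T.
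\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem.switch}, applied to one factor at a time, gives $\Pi B_x=B_xP$. Using \eqref{eq.LE}, \eqref{eq.EB}, Lemma~\ref{lem.step} and \eqref{eq.split}, we obtain
\[
\cL_{\bu+j\one}=c(\Theta_\bu)\,\Pi^jB_x\,e_0^\T=c(\Theta_\bu)\,B_xP^j\,e_0^\T=e_0\,J[\Theta_\bu]\,P^j\,e_0^\T.\qedhere
\]
\end{proof}

It is natural to factor each $J(\gamma)$ into bidiagonal matrices by elimination. Put
\[
d_l\coloneqq\sum_{j=0}^l\binom lj(\gamma)_j\,x^{l-j},\qquad\text{so that}\qquad\sum_{l\ge0}d_l\frac{t^l}{l!}=e^{xt}(1-t)^{-\gamma}.
\]
Differentiating this series gives $d_{l+1}=(x+l+\gamma)d_l-lx\,d_{l-1}$. Comparison with~\eqref{eq.Jentries} shows that $J(\gamma)=L'U'$, where $L'$ and $U'$ are bidiagonal with entries
\begin{equation}\label{eq.rational}
L'_{l,l}=1,\quad L'_{l,l-1}=\frac{lx\,d_{l-1}}{d_l},\qquad U'_{l,l}=\frac{d_{l+1}}{d_l},\quad U'_{l,l+1}=1.
\end{equation}
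These weights are positive for real $x>0$ and $\gamma\geq0$, so $J(\gamma)$ and $P$ are pointwise totally positive there. They are not polynomials, however: already $L'_{1,0}=x/(x+\gamma)$. A coefficientwise result needs a different network.

\section{Coefficientwise total positivity}\label{sec.coeff}

We replace the two layers~\eqref{eq.rational} by the network of Lemma~\ref{lem.LUD}, taking $L=\Lambda$, $U=V$ and $D=\gamma I$. By~\eqref{eq.J} the path matrix is still $J(\gamma)$, but every edge weight is now $1$, $l$, $x$ or $\gamma$. Concatenating these networks gives the following.

\begin{lemma}\label{lem.TP}
The matrix $P$, and the matrix $J[F]$ for every split $F$, are banded and TP.
\end{lemma}

Call a sequence $F_0,F_1,\dots$ in $R[m]$ \emph{nested} if $F_0$ is split and $F_i=g_iF_{i-1}$ with $g_i$ split for each $i\ge1$.

\begin{proposition}\label{prop.nested}
If $(F_i)_{i\ge0}$ is nested, then the matrix with rows $e_0J[F_i]$ and the matrix with columns $J[F_i]e_0^\T$ are both TP.
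\end{proposition}

\begin{proof}
Since the matrices $J(\gamma)$ commute,
\begin{align*}
e_0J[F_i]&=\big(e_0J[g_i]\cdots J[g_1]\big)\,J[F_0],\\
J[F_i]e_0^\T&=J[F_0]\,\big(J[g_1]\cdots J[g_i]e_0^\T\big).
\end{align*}
The vectors in brackets form TP matrices, by Lemmas~\ref{lem.prod} and~\ref{lem.TP}. Multiplying by the TP matrix $J[F_0]$ preserves this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If $\bn\leq\bn'$, then
\begin{equation}\label{eq.quot}
\Theta_{\bn'}(m)=\Theta_\bn(m)\prod_{i=1}^r(m+\beta_i+n_i)_{n_i'-n_i},
\end{equation}
and the last product is split. So $(\Theta_{\bu_i})_{i\geq0}$ is nested for every chain. By Proposition~\ref{prop.nested}, the matrix $A$ with rows $e_0J[\Theta_{\bu_i}]$ is TP. By Lemma~\ref{lem.TP} and Lemma~\ref{lem.prod}(ii), the matrix $K$ with columns $P^je_0^\T$ is TP. Proposition~\ref{prop.fact} says that
\[
(\cL_{\bu_i+j\one})_{i,j\geq0}=AK,
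\]
so this matrix is TP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.diag}]
The first statement is Theorem~\ref{thm.main} for the chain $\bu_i=\bu+i\one$.

For the second, the case $\bk=\mathbf 0$ is trivial. Otherwise, an index $i$ with $k_i=0$ contributes the factor $1$ to $\Theta_{n\bk}$ and may be deleted. We may therefore assume that $\bk=k\one$ with $k\geq1$. Then $(\cL_{(i+j)\bk})_{i,j\ge0}$ is a submatrix of $(\cL_{(i+j)\one})_{i,j\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.two}]
By~\eqref{eq.split} and Lemma~\ref{lem.TP}, $\E[F]\succeq0$ for split $F$, and in particular for $F=m^s$. Hence
\begin{equation}\label{eq.Epos}
\E[F]\succeq0\quad\text{whenever all coefficients of $F\in R[m]$ are $\succeq0$.}
\end{equation}
This deals with the entries. A minor of size two has the form
\[
\cL_\bw\,\cL_{\bw+\ba+\bb}-\cL_{\bw+\ba}\,\cL_{\bw+\bb}\qquad(\bw,\ba,\bb\in\N^r).
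\]
Write $\Theta=\Theta_\bw$, and define the split polynomials
\begin{gather*}
\varphi=\prod_{i}(m+\beta_i+w_i)_{a_i},\qquad\psi=\prod_i(m+\beta_i+w_i)_{b_i},\\
\widetilde\varphi=\prod_i(m+\beta_i+w_i+b_i)_{a_i}.
\end{gather*}
By~\eqref{eq.quot} we have $\Theta_{\bw+\ba}=\Theta\varphi$, $\Theta_{\bw+\bb}=\Theta\psi$ and $\Theta_{\bw+\ba+\bb}=\Theta\psi\widetilde\varphi$. The minor therefore equals
\begin{equation}\label{eq.twoterms}
\E[\Theta]\,\E[\Theta\psi(\widetilde\varphi-\varphi)]\;+\;\det\begin{pmatrix}\E[\Theta]&\E[\Theta\psi]\\\E[\Theta\varphi]&\E[\Theta\varphi\psi]\end{pmatrix}.
\end{equation}

Each linear factor of $\widetilde\varphi$ exceeds the matching factor of $\varphi$ by a nonnegative integer. So $\widetilde\varphi-\varphi$ has nonnegative coefficients, and the first term of~\eqref{eq.twoterms} is $\succeq0$ by~\eqref{eq.Epos}.

By~\eqref{eq.split}, the matrix in the second term is the product of the matrix with rows $e_0J[\Theta]$, $e_0J[\Theta\varphi]$ and the matrix with columns $e_0^\T$, $J[\psi]e_0^\T$. Both are TP by Proposition~\ref{prop.nested}, so the determinant is $\succeq0$.
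\end{proof}

\section{Further comments and some open problems}\label{sec.further}

\subsection{A generalisation with more variables}

The network leaves room for $r$ further indeterminates $\lambda_1,\dots,\lambda_r$ and a shift $\kappa\in\N$. Define
\[
Q_n\coloneqq\E\Big[\prod_{j=0}^{n-1}\prod_{i=1}^r\big(\lambda_i(m+\kappa j)+\beta_i\big)\Big].
\]
Taking $\kappa=1$ and all $\lambda_i=1$ gives $\cL_{n\one}$. Taking $r=\lambda_1=1$ and $\kappa=\beta_1=0$ gives the Bell polynomials.

\begin{corollary}
For every $r\ge1$ and $\kappa\in\N$, the sequence $(Q_n)_{n\geq0}$ is coefficientwise Hankel-totally positive in $x,\lambda_1,\dots,\lambda_r,\beta_1,\dots,\beta_r$.
\end{corollary}

\begin{proof}
The polynomial inside $\E$ arises from $1$ by applying $n$ times the map $F(m)\mapsto F(m+\kappa)\prod_i(\lambda_im+\beta_i)$. By Lemmas~\ref{lem.ops} and~\ref{lem.switch}, $Q_n=e_0\widehat P^{\,n}e_0^\T$, where
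\[
\widehat P=\Lambda^\kappa\prod_{i=1}^r(\lambda_i\Lambda V+\beta_iI).
\]
This matrix is TP by Lemma~\ref{lem.LUD}. Now $Q_{i+j}=(e_0\widehat P^{\,i})(\widehat P^{\,j}e_0^\T)$, and Lemma~\ref{lem.prod} applies to both factors.
\end{proof}

\subsection{The other rays}\label{subsec.limit}

Theorems~\ref{thm.main} and~\ref{thm.two} cannot be merged into a statement about all minors and all pairs of chains. Take $r=2$, with row chain $(0,0),(1,0),(1,1)$ and column chain $(0,0),(0,1),(1,1)$. Since $\cL_\bn(0)=(\beta_1)_{n_1}(\beta_2)_{n_2}$, the resulting minor has constant term in $x$ equal to
\[
\beta_1^2\beta_2\,\det\begin{pmatrix}1&\beta_2&\beta_1\beta_2\\1&\beta_2&(\beta_1+1)\beta_2\\1&\beta_2+1&(\beta_1+1)(\beta_2+1)\end{pmatrix}=-\beta_1^2\beta_2^2.
\]
So a proof of the rest of Conjecture~\ref{conj.sokal} must use more than monotonicity of the indices. Our argument needs the columns to be diagonal in Lemma~\ref{lem.step}, where the single shift $m\mapsto m+1$ advances all $r$ factors together.

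\begin{problem}
Prove or disprove Conjecture~\ref{conj.sokal} for $\bk=(2,1)$ and minors of size at least three.
\end{problem}

Sokal~\cite{SokalML} interprets $\cL_\bn$ as a generating polynomial for layered Laguerre digraphs. Our proof interprets the minors through nonintersecting paths instead.

\begin{problem}
Interpret the minors in Theorem~\ref{thm.main} as weighted counts of tuples of layered Laguerre digraphs.
\end{problem}

\end{document}
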